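\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}
\newcommand{\F}{{\cal F}}

\begin{document}

\title{On coloring of graphs without $4$-suns and long suns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $t\ge 4$, a $t$-sun is a cycle of length $t$ with one pendant vertex attached to each of its vertices. Let $\ell\ge 5$ be an integer, and let $\F_\ell$ be the family of graphs which induce no $4$-sun and no $t$-sun with $t\ge \ell$. We show that $\F_\ell$ is $\chi$-bounded. In particular, every triangle-free graph of sufficiently large chromatic number induces a sun. This solves two problems of Trotignon. It also confirms two strengthenings suggested by Hajebi and Spirkl: suns of length from $5$ to $\ell-1$ may be allowed, and so may the net.
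\end{abstract}

\section{Introduction}

All graphs are finite and simple. Adjacency of $u$ and $v$ is written $u\sim v$; a vertex is nonadjacent to itself. For a vertex $v$ of a graph $G$, $N(v)$ is its set of neighbors, $N[v]=N(v)\cup\{v\}$, and $B_G(v,i)$ is the set of vertices at distance at most $i$ from $v$. For $X,S\subseteq V(G)$, put $N[X]=\bigcup_{x\in X}N[x]$ and $N_S(X)=S\cap\bigcup_{x\in X}N(x)$. A set $T$ {\em dominates} $X$ if $X\subseteq N[T]$. The subgraph induced by $X$ is $G[X]$, and its chromatic number is abbreviated to $\chi(X)$. The graph $G$ {\em induces} $H$ if some $G[X]$ is isomorphic to $H$. A {\em hole} is an induced cycle on four or more vertices. We put $[k]=\{1,\ldots,k\}$, and write $r(a,b)$ for the least $n$ such that every graph on $n$ vertices has a clique of size $a$ or a stable set of size $b$.

Following Gy\'arf\'as \cite{G}, a family of graphs is $\chi$-{\em bounded} if the chromatic number of its members is bounded by a function of their clique number $\omega$. Erd\H{o}s \cite{E} found graphs of arbitrarily large girth and chromatic number, so forbidding finitely many graphs that contain cycles never gives such a family. Forbidding infinitely many holes often does. This was proved for odd holes by Scott and Seymour \cite{SS1}, for long holes by Chudnovsky, Scott and Seymour \cite{CSS}, and for long odd holes by these authors and Spirkl \cite{CSSS}; see \cite{SSsurvey} for a survey. Wu, Xu and Xu \cite{WXX} showed that four colors suffice for graphs of girth $2l+1\ge 5$ with no longer odd hole.

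Here we ask for a hole in which every vertex has a private neighbor. For $t\ge 4$, the $t$-{\em sun} has vertices $c_1,\ldots,c_t,p_1,\ldots,p_t$, and its edges are those of the cycle $c_1\ldots c_tc_1$ together with $c_ip_i$ for $i\in[t]$. The same construction with $t=3$ gives the {\em net}. A graph is {\em sun-free} if it induces no $t$-sun with $t\ge 4$. In 2025, Trotignon posed the following two problems (see \cite{HS}).

\begin{problem}\label{prob1}
Do triangle-free sun-free graphs have bounded chromatic number?
\end{problem}

\begin{problem}\label{prob2}
Is the family of sun-free graphs that induce no net $\chi$-bounded?
\end{problem}

As far as we know, the strongest earlier result is due to Hajebi and Spirkl. A $4$-{\em sunspot} is a $4$-sun with one pendant vertex deleted.

\begin{theorem}\label{thm-HS}{\em (\cite{HS})}
For each $\ell\ge 6$, the triangle-free graphs which induce no $4$-sunspot and no $t$-sun with $t\ge\ell$ have bounded chromatic number. For $\ell=6$, the bound is $47$.
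\end{theorem}

Using a theorem of Hajebi \cite{H}, they extended this to graphs that induce no {\em bull} (a net with one pendant vertex deleted). They left both problems open, and raised two further possibilities: that in Problem~\ref{prob1} it suffices to forbid the $4$-sun and the long suns, and that in Problem~\ref{prob2} the net need not be forbidden. One theorem settles all four questions. For $\ell\ge 5$, let
$$\F_\ell=\{G : \mbox{$G$ induces no $4$-sun, and no $t$-sun with $t\ge\ell$}\},$$
and let $\F_{\ell,\kappa}$ consist of the graphs $G\in\F_\ell$ with $\omega(G)\le\kappa$.

\begin{theorem}\label{main}
For every $\ell\ge 5$, the family $\F_\ell$ is $\chi$-bounded.
\end{theorem}

Taking $\ell=5$ gives the following.

\begin{corollary}
Sun-free graphs are $\chi$-bounded. Hence Problems~\ref{prob1} and \ref{prob2} have affirmative answers.
\end{corollary}

Neither condition defining $\F_\ell$ can be dropped. Graphs of large girth induce no short sun, and shift graphs are triangle-free, have unbounded chromatic number, and induce no $t$-sun with $t\ge 5$ (see \cite{HS}).

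A similar configuration appears in the proof of \cite[Theorem 1.2]{WXX}. There a hole lies in one distance level, the girth forces its vertices to have private paths of predecessors, and these paths are joined up into a forbidden hole. We hang private neighbors on a hole, but we have no girth assumption to keep them apart. Instead we choose them at random, which is possible at the following vertices. Call $v$ $d$-{\em rich} in $G$ if no set of at most $d$ vertices of $G$ dominates $B_G(v,2)$, and $d$-{\em poor} in $G$ otherwise.

\begin{theorem}\label{thm-rich}
Let $\ell\ge 5$ and $\kappa\ge 2$, and suppose that all graphs in $\F_{\ell,\kappa-1}$ are $\tau$-colorable. There are integers $d\ge 2$ and $c$ such that, in every $G\in\F_{\ell,\kappa}$, the $d$-rich vertices induce a $c$-colorable subgraph.
\end{theorem}

For the poor vertices we use a stable set of neighbors, and join many of them up into a long sun.

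\begin{theorem}\label{thm-local}
Let $\ell,\kappa,\tau$ be as in Theorem~\ref{thm-rich}. For every integer $D\ge 2$ there is $c'$ with the following property. Let $G\in\F_{\ell,\kappa}$, let $S$ be a stable set of $G$, and let $C\subseteq V(G)\setminus S$. If every $v\in C$ has a neighbor in $S$ and satisfies $|N_S(B_{G[C]}(v,5))|\le D$, then $\chi(C)\le c'$.
\end{theorem}

These two statements imply the main theorem, as follows.

\medskip

\noindent{\em Proof of} Theorem~\ref{main}: We use induction on $\kappa$ to bound $\chi$ on $\F_{\ell,\kappa}$, the case $\kappa=1$ being trivial. Let $\kappa\ge 2$, and let $\tau$ be a bound for $\F_{\ell,\kappa-1}$. Take $d$ and $c$ from Theorem~\ref{thm-rich}, and take $c'$ from Theorem~\ref{thm-local} with $D=d^6$. We say poor for $d$-poor.

Let $G\in\F_{\ell,\kappa}$, and let $M$ be a smallest set dominating $V(G)$. If $v$ is poor in $G$, then
\begin{equation}\label{eq-mult}
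|M\cap N[v]|\le d,
\end{equation}
since otherwise we could replace $M\cap N[v]$ in $M$ by a smaller set dominating $B_G(v,2)$. So the poor vertices in $M$ induce a graph of maximum degree less than $d$, and $M$ can be partitioned into $c+d$ stable sets. Let $S$ be one of them, and let $C_0$ be the set of vertices outside $M$ that are poor in $G$ and have a neighbor in $S$.

Let $C_1$ be the set of vertices of $C_0$ that are poor in $G[C_0\cup S]$. For $i\in[4]$, let $C_{i+1}$ be the set of poor vertices of $G[C_i]$. Applying Theorem~\ref{thm-rich} to these five induced subgraphs gives $\chi(C_0)\le\chi(C_5)+5c$. We show that
\begin{equation}\label{eq-ball}
|N_S(B_{G[C_i]}(v,i))|\le d^{i+1}\quad\mbox{for all $i\in[5]$ and $v\in C_i$.}
\end{equation}
For $i=1$, the set in question lies within distance $2$ of $v$ in $G[C_0\cup S]$, and so is dominated by at most $d$ vertices of $C_0\cup S$. Each of them dominates at most $d$ vertices of $S$, by (\ref{eq-mult}) and the stability of $S$. Now suppose that (\ref{eq-ball}) holds for some $i\le 4$, and let $v\in C_{i+1}$. Some $T\subseteq C_i$ with $|T|\le d$ dominates $B_{G[C_i]}(v,2)$. Then $B_{G[C_i]}(v,i+1)\subseteq\bigcup_{u\in T}B_{G[C_i]}(u,i)$, and (\ref{eq-ball}) follows for $i+1$.

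By (\ref{eq-ball}) and Theorem~\ref{thm-local}, $\chi(C_5)\le c'$. Every poor vertex of $G$ outside $M$ lies in $C_0$ for one of the $c+d$ choices of $S$. Hence $\chi(G)\le c+(c+d)(1+c'+5c)$. \qed

\medskip

Section 2 collects the tools we need. Theorems~\ref{thm-rich} and \ref{thm-local} are proved in Sections 3 and 4, and Section 5 contains some remarks.

\section{Graphs in $\F_\ell$ with $\ell\ge 5$}

We use four known results. The first is due to McCarty \cite{M}, together with a theorem of Kwan, Letzter, Sudakov and Tran \cite{KLST}; see \cite{DGHMS} for explicit bounds.

\begin{theorem}\label{thm-C4}{\em (\cite{M,KLST,DGHMS})}
For all $s$ and $k$, every graph of sufficiently large average degree contains $K_{s,s}$ as a subgraph, or has an induced subgraph of average degree at least $k$ in which no two vertices have two common neighbors.
\end{theorem}

A family of sets {\em shatters} a set $Z$ if every subset of $Z$ is the intersection of $Z$ with a member of the family. Its {\em VC-dimension} is the largest size of a shattered set.

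\begin{theorem}\label{thm-net}{\em (\cite{HW})}
For all $h$ and $\varepsilon>0$ there is $g$ with the following property. For every family of subsets of a finite set $V$ with VC-dimension at most $h$, and every probability measure $\nu$ on $V$, some set of at most $g$ elements meets all members of measure at least $\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm-kernel}{\em (\cite{CL})}
Every digraph has a set $Y$ of vertices such that no arc joins two vertices of $Y$, and from every vertex there is a directed path of length at most $2$ to $Y$.
\end{theorem}

\begin{theorem}\label{thm-rainbow}{\em (\cite{SS9})}
For all $\kappa$ and $s$ there is $q$ such that, if $\omega(G)\le\kappa$ and $\chi(G)>q$, then for every proper coloring of $G$ there is an induced $s$-vertex path whose vertices have distinct colors.
\end{theorem}

Our first lemma treats graphs without large complete bipartite subgraphs. The way its pendant vertices are chosen, along a shortest long hole, is taken from \cite{HS}.

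\begin{lemma}\label{lem-sparse}
For all $s$ and $\ell\ge 5$ there is $d_0$ such that every graph in $\F_\ell$ with no $K_{s,s}$ subgraph is $d_0$-degenerate.
\end{lemma}
\pf Otherwise, by Theorem~\ref{thm-C4}, some $G\in\F_\ell$ has minimum degree greater than $8\ell$ and has no two vertices with two common neighbors.

Let $v_1\ldots v_k$ be a longest induced path. Each of its vertices other than $v_k$ has at most one common neighbor with $v_k$. So $v_k$ has a neighbor $x$ off the path with $x\not\sim v_j$ whenever $k-\ell\le j<k$. Since the path is longest, $x\sim v_j$ for some $j<k$, and the largest such $j$ gives a hole of length greater than $\ell$.

Let $H$ be a shortest hole of length at least $\ell$. We choose a neighbor $p_u$ of each $u\in V(H)$, one at a time. Let $U$ consist of the vertices $u'\ne u$ at distance at most $\ell$ from $u$ along $H$, and those $p_{u'}$ that have already been chosen for them. Then $|U|\le 4\ell$, $u\notin U$, and each vertex of $U$ dominates at most two neighbors of $u$. So we can choose $p_u\in N(u)\setminus N[U]$. Note that $p_u\notin V(H)$.

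Since $H$ and the vertices $p_u$ do not form an induced sun, there are distinct $u,u'\in V(H)$ such that $p_u\sim u'$ or $p_u\sim p_{u'}$. (The case $p_u=p_{u'}$ is included in $p_u\sim u'$.) Choose them as close as possible along $H$, and let $P$ be a shortest path of $H$ between them. Both paths of $H$ between $u$ and $u'$ have length greater than $\ell$, by construction. By the choice of $u$ and $u'$, neither $p_u$ nor $p_{u'}$ has a neighbor in the interior of $P$. There is an induced $uu'$-path of length $2$ or $3$ with interior in $\{p_u,p_{u'}\}$. With $P$ it forms a hole that is longer than $\ell$ and shorter than $H$, a contradiction. \qed

\medskip

The second lemma compares domination with its fractional version. This use of VC-dimension in coloring appears, for instance, in the work of Bousquet and Thomass\'e \cite{BT}.

\begin{lemma}\label{lem-dom}
Fix $\ell$ and $\kappa$. For each $\varepsilon>0$ there is an integer $g(\varepsilon)\ge 1$ such that the following hold for all $G\in\F_{\ell,\kappa}$ and $X\subseteq V(G)$.
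\begin{itemize}
\item[$(a)$] If a probability measure $\nu$ on $V(G)$ satisfies $\nu(N[x])\ge\varepsilon$ for all $x\in X$, then $X$ is dominated by at most $g(\varepsilon)$ vertices.
\item[$(b)$] If $X$ is not dominated by at most $g(\varepsilon)$ vertices, then there is a probability measure $\mu$ on $X$ with $\mu(X\cap N[z])<\varepsilon$ for all $z\in V(G)$.
\end{itemize}
\end{lemma}
\pf Let $k=r(\kappa+1,4)$. Suppose that the family $\{N[x]:x\in V(G)\}$ shatters a set of size $r(\kappa+1,2^k)$. Then it shatters a stable set $Z=\{z_I:I\subseteq[k]\}$ of size $2^k$. For $i\in[k]$, choose $y_i$ with $N[y_i]\cap Z=\{z_I:i\in I\}$. The $y_i$ are distinct, and they lie outside $Z$ because $Z$ is stable. Four of them, say $y_1,\ldots,y_4$, are pairwise nonadjacent. Now the hole $y_1z_{\{1,2,3\}}y_2z_{\{1,2,4\}}y_1$ and the vertices $z_{\{1\}},y_3,z_{\{2\}},y_4$ form a $4$-sun, a contradiction.

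So the VC-dimension of the family is bounded in terms of $\kappa$, and $(a)$ follows from Theorem~\ref{thm-net}. For $(b)$, the minimax theorem gives
$$\min_\mu\max_{z\in V(G)}\mu(X\cap N[z])=\max_\nu\min_{x\in X}\nu(N[x]),$$
and the right side is less than $\varepsilon$ by $(a)$. \qed

\section{Proof of Theorem~\ref{thm-rich}}

Set
$$m=\kappa+1,\quad \rho=\frac{1}{200\kappa},\quad \eta=\frac{1}{1000\kappa^2},\quad \theta=2\kappa\eta,\quad \delta=\frac{\eta^2}{32},\quad \varepsilon=\frac{\delta^{m^2}}{8m^2},$$
so that $2\theta+\eta\le\rho$. Let $d=g(\varepsilon)+1$, with $g$ as in Lemma~\ref{lem-dom}. Let $G\in\F_{\ell,\kappa}$, and let $R$ be its set of $d$-rich vertices, which we may assume is nonempty. Every neighborhood in $G$ has clique number less than $\kappa$, and so $\chi(N[z])\le\tau+1$ for each vertex $z$.

Let $v\in R$. The vertices at distance exactly $2$ from $v$ are not dominated by $g(\varepsilon)$ vertices, so Lemma~\ref{lem-dom}$(b)$ gives a measure on them. Draw $b$ from this measure, and let $a$ be a common neighbor of $v$ and $b$, selected by a fixed rule. We call $(a,b)$ a {\em random leg} at $v$. Thus
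\begin{equation}\label{eq-leg}
\Pr(b\in N[z])<\varepsilon\quad\mbox{for every } z\in V(G).
\end{equation}
A list of legs $(a_1,b_1),\ldots,(a_k,b_k)$ is {\em clean} if $b_i\notin N[a_j]\cup N[b_j]$ whenever $i\ne j$. In a clean list all $2k$ vertices are distinct, and $a_i$ is the only neighbor of $b_i$ among them. By (\ref{eq-leg}), a list of $k$ independent random legs fails to be clean with probability at most $2k^2\varepsilon$.

Let $\pi_v$ be the distribution of $a$ for a random leg $(a,b)$ at $v$, so that $\pi_v(N(v))=1$. For $X\subseteq V(G)$ and $x,y\in V(G)$, define
$$\|X\|=\max_{v\in R}\pi_v(X),\qquad e(x,y)=\|N(x)\setminus N(y)\|.$$
The function $\|\cdot\|$ is monotone and subadditive, and hence $e(x,z)\le e(x,y)+e(y,z)$.

\begin{claim}\label{clm-sun}
\begin{itemize}
\item[$(a)$] Let $u,v\in R$, possibly equal. If $a$ and $a'$ are drawn independently from $\pi_u$ and $\pi_v$, then $\Pr(a\sim a')\le\delta$.
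\item[$(b)$] Let $x\not\sim y$, let $p\in N(x)\setminus N(y)$ and $p'\in N(y)\setminus N(x)$, and suppose that $p\not\sim p'$. Then $\|(N(x)\cap N(y))\setminus(N(p)\cup N(p'))\|\le\delta$.
\end{itemize}
\end{claim}
\pf $(a)$ Suppose that $\Pr(a\sim a')>\delta$. Take $m$ random legs $(a_i,b_i)$ at $u$ and $m$ random legs $(a'_i,b'_i)$ at $v$, all independent. By two applications of Jensen's inequality, the probability that $a_i\sim a'_j$ for all $i,j\in[m]$ is
$${\mathbb E}\Big[\pi_v\Big(\bigcap_i N(a_i)\Big)^m\Big]\ge\Big({\mathbb E}\big[\pi_u(N(a'))^m\big]\Big)^m>\delta^{m^2}=8m^2\varepsilon.$$
So in some outcome these adjacencies hold and the list of all $2m$ legs is clean. As $m>\omega(G)$, two of the $a_i$ are nonadjacent, and so are two of the $a'_i$. The corresponding four legs form a $4$-sun, a contradiction.

$(b)$ The vertices $x,y,p,p'$ are distinct. Let $X$ be the set in the statement, and suppose that $\pi_v(X)>\delta$. Take $m$ independent random legs $(a_i,b_i)$ at $v$. All $a_i$ lie in $X$ with probability greater than $\delta^m\ge 2m^2\varepsilon+4m\varepsilon$. So in some outcome this holds, the list is clean, and no $b_i$ lies in $N[\{x,y,p,p'\}]$. We may assume that $a_1\not\sim a_2$. The hole $xa_1ya_2x$ and the vertices $p,b_1,p',b_2$ form a $4$-sun, a contradiction. \qed

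\medskip

The next claim says that, as measured by $\|\cdot\|$, the neighborhoods of two nonadjacent vertices are almost disjoint or almost nested.

\begin{claim}\label{clm-nested}
Let $x\not\sim y$.
\begin{itemize}
\item[$(a)$] If $p\in N(x)\setminus N(y)$, then
$$\|(N(x)\cap N(y))\setminus N(p)\|\le\eta/2\quad\mbox{or}\quad\|N(y)\setminus(N(x)\cup N(p))\|\le\eta/2.$$
\item[$(b)$] One of $\|N(x)\cap N(y)\|$, $e(x,y)$ and $e(y,x)$ is at most $\eta$.
\end{itemize}
\end{claim}
\pf By Claim~\ref{clm-sun}$(a)$ and Markov's inequality, for all $u,v\in R$ the set of vertices $z$ with $\pi_v(N(z))>\eta/4$ has $\pi_u$-measure at most $4\delta/\eta=\eta/8$. Therefore,
\begin{equation}\label{eq-pick}
\mbox{if $\|X\|>\eta/2$ and $v,w\in R$, then some $z\in X$ has $\pi_v(N(z)),\,\pi_w(N(z))\le\eta/4$.}
\end{equation}

Suppose that $(a)$ fails, and choose $v\in R$ with $\pi_v((N(x)\cap N(y))\setminus N(p))>\eta/2$. By (\ref{eq-pick}), there is $p'\in N(y)\setminus(N(x)\cup N(p))$ with $\pi_v(N(p'))\le\eta/4$. The set in Claim~\ref{clm-sun}$(b)$ then has $\pi_v$-measure greater than $\eta/4>\delta$, a contradiction.

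Suppose that $(b)$ fails, and choose $v,w\in R$ with $\pi_v(N(x)\cap N(y))>\eta$ and $\pi_w(N(y)\setminus N(x))>\eta$. By (\ref{eq-pick}), there is $p\in N(x)\setminus N(y)$ with $\pi_v(N(p)),\pi_w(N(p))\le\eta/4$. This vertex violates $(a)$. \qed

\medskip

Let $s=m\cdot r(m,20)$, and let $d_0$ be given by Lemma~\ref{lem-sparse} for $s$ and $\ell$.

\begin{claim}\label{clm-deg}
Let $L\subseteq R$ be partitioned into parts of size at most $m$. Suppose that $\|N(x)\cap N(x')\|\le\rho$ whenever $x$ and $x'$ are nonadjacent and lie in different parts. Then $G[L]$ is $d_0$-degenerate.
\end{claim}
\pf Otherwise $G[L]$ contains $K_{s,s}$, and each side of it meets at least $r(m,20)$ parts. So there are stable sets $A,A'\subseteq L$ of size $20$, each having at most one vertex in each part, with all edges between them present. For every $v\in R$, the Bonferroni inequality gives
\begin{equation}\label{eq-bonf}
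\sum_{x\in A}\pi_v(N(x))\le 1+\binom{20}{2}\rho\le 2,
\end{equation}
and the same holds for $A'$.

Choose distinct $c_1,c_3\in A$ and, independently, distinct $c_2,c_4\in A'$, uniformly at random. Then $c_1c_2c_3c_4c_1$ is a hole. Given these choices, draw $a_i$ from $\pi_{c_i}$ independently for $i\in[4]$. For each of the four ordered pairs $(i,j)$ of opposite positions, $\Pr(a_i\sim c_j)\le\rho$ by hypothesis. For each of the eight ordered pairs of consecutive positions, $\Pr(a_i\sim c_j)\le 1/10$ by (\ref{eq-bonf}). For $i\ne j$, $\Pr(a_i\sim a_j)\le\delta$ by Claim~\ref{clm-sun}$(a)$. Since $4\rho+8/10+6\delta<1$, some outcome avoids all these events. In it, $c_i$ is the only neighbor of $a_i$ on the hole, so the $a_i$ are distinct and lie off the hole. We obtain a $4$-sun, a contradiction. \qed

\medskip

We now split $R$ into $\kappa$ sets. Put $R_0=R$. For $i=1,\ldots,\kappa$, apply Theorem~\ref{thm-kernel} to the digraph on $R_{i-1}$ with an arc from $x$ to $y\ne x$ whenever $e(x,y)\le\eta$. This gives $Y_i\subseteq R_{i-1}$ such that
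\begin{equation}\label{eq-indep}
e(y,y')>\eta\quad\mbox{for all distinct } y,y'\in Y_i,
\end{equation}
and every $x\in R_{i-1}$ has some $y\in Y_i$ with $e(x,y)\le 2\eta$. Define
$$Z_i=\{x\in R_{i-1}: \mbox{$x\not\sim y$ and $e(x,y)\le\theta$ for some $y\in Y_i$}\},\qquad R_i=R_{i-1}\setminus Z_i.$$
Note that $Y_i\subseteq Z_i$.

\begin{claim}\label{clm-split}
$R=Z_1\cup\cdots\cup Z_\kappa$.
\end{claim}
\pf Suppose that there is a vertex $y_{\kappa+1}\in R_\kappa$. For $i=\kappa,\ldots,1$ in turn, choose $y_i\in Y_i$ with $e(y_{i+1},y_i)\le 2\eta$; this is possible as $y_{i+1}\in R_i\subseteq R_{i-1}$. If $i<j$, then $e(y_j,y_i)\le 2\kappa\eta=\theta$ and $y_j\in R_{j-1}\subseteq R_{i-1}\setminus Z_i$. Hence $y_j\sim y_i$. This gives a clique of size $\kappa+1$, a contradiction. \qed

\medskip

Fix $i\in[\kappa]$, and write $Y=Y_i$ and $Z=Z_i$. Partition $Z$ into sets $X_y$ $(y\in Y)$ such that $y\in X_y$, and $x\not\sim y$ and $e(x,y)\le\theta$ for all $x\in X_y$.

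By (\ref{eq-indep}) and Claim~\ref{clm-nested}$(b)$, distinct nonadjacent $y,y'\in Y$ satisfy $\|N(y)\cap N(y')\|\le\eta$. This has two consequences. First, Claim~\ref{clm-deg}, with parts of size one, gives
\begin{equation}\label{eq-Y}
\chi(Y)\le d_0+1.
\end{equation}
Second, since $2\theta+\eta\le\rho$,
\begin{equation}\label{eq-cross}
\|N(x)\cap N(x')\|\le\rho\quad\mbox{if $x\in X_y$, $x'\in X_{y'}$, $y\ne y'$ and $y\not\sim y'$.}
\end{equation}
Also, if $x\in X_y$ and $p\in N(x)\setminus N(y)$, then the two alternatives of Claim~\ref{clm-nested}$(a)$ give
\begin{equation}\label{eq-alt}
e(x,p)\le\rho\quad\mbox{or}\quad\pi_y(N(x))+\pi_y(N(p))\ge 1-\rho.
\end{equation}

\begin{claim}\label{clm-class}
For each $y\in Y$, $\chi(X_y)\le c_0$, where $c_0=\tau+(\tau+1)g(1/3)$.
\end{claim}
\pf By Lemma~\ref{lem-dom}$(a)$, the vertices $x\in X_y$ with $\pi_y(N(x))\ge 1/3$ are dominated by at most $g(1/3)$ vertices, and so can be colored with $(\tau+1)g(1/3)$ colors. Suppose that the remaining vertices of $X_y$ contain a clique $Q$ of size $\kappa$, and let $x\in Q$. By (\ref{eq-alt}), $e(x,p)\le\rho$ for every $p\in Q\setminus\{x\}$. Hence
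$$\pi_x\Big(\bigcap_{p\in Q}N(p)\Big)\ge 1-(\kappa-1)\rho>0.$$
So the vertices of $Q$ have a common neighbor, contradicting $\omega(G)\le\kappa$. The remaining vertices therefore induce a graph in $\F_{\ell,\kappa-1}$, which is $\tau$-colorable. \qed

\medskip

Recall that $y$ has no neighbor in $X_y$, so it can be added to every color class of $X_y$. By (\ref{eq-Y}) and Claim~\ref{clm-class}, $Z$ is thus the union of at most $(d_0+1)c_0$ sets of the form
$$W=\bigcup_{y\in Y'}W_y,$$
where $Y'\subseteq Y$ is stable, and each $W_y$ is a stable subset of $X_y$ containing $y$. Fix one such $W$.

\begin{claim}\label{clm-leaders}
For each $y\in Y'$ there is $L_y\subseteq W_y$ with $|L_y|\le m$ and $N_W(L_y)=N_W(W_y)$.
\end{claim}
\pf Let $O=N_W(W_y)\setminus N(y)$, and let $L'\subseteq W_y$ be minimal such that every vertex of $O$ has a neighbor in $L'$. By minimality, for each $x\in L'$ there is $p_x\in O$ whose only neighbor in $L'$ is $x$. Since $W_y$ is stable, $p_x\in W_{y'}$ for some $y'\in Y'\setminus\{y\}$. Applying (\ref{eq-cross}) to the pairs $x,p_x$ and $y,p_x$ gives
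$$\pi_x(N(p_x))\le\rho\quad\mbox{and}\quad\pi_y(N(p_x))\le\rho.$$
In particular $e(x,p_x)\ge 1-\rho>\rho$, and so $\pi_y(N(x))\ge 1-2\rho$ by (\ref{eq-alt}). For distinct $x,x'\in L'$, we have $x\not\sim x'$ and
$$\pi_y\big((N(x)\cap N(x'))\setminus(N(p_x)\cup N(p_{x'}))\big)\ge 1-6\rho>\delta.$$
By Claim~\ref{clm-sun}$(b)$, $p_x\sim p_{x'}$. So the vertices $p_x$ form a clique, and $|L'|\le\kappa$. Take $L_y=L'\cup\{y\}$. \qed

\medskip

Let $J$ be the graph on $Y'$ in which $y$ and $y'$ are adjacent if $G$ has an edge between $W_y$ and $W_{y'}$. As each $W_y$ is stable, $\chi(W)\le\chi(J)$. If $yy'\in E(J)$, then Claim~\ref{clm-leaders} for $y$ gives an edge between $L_y$ and $W_{y'}$, and then Claim~\ref{clm-leaders} for $y'$ gives an edge between $L_y$ and $L_{y'}$. By (\ref{eq-cross}) and Claim~\ref{clm-deg}, the union of the sets $L_y$ induces a $d_0$-degenerate graph. So any $k$ vertices of $J$ span at most $d_0mk$ edges, and $\chi(J)\le 2d_0m+1$. With Claim~\ref{clm-split}, we conclude that
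$$\chi(R)\le\kappa(d_0+1)c_0(2d_0m+1).$$
The right side does not depend on $G$, and Theorem~\ref{thm-rich} is proved. \qed

\section{Proof of Theorem~\ref{thm-local}}

Let $G$, $S$, $C$ and $D$ be as in the theorem. A {\em link} between distinct $s,s'\in S$ is an induced subgraph of $G$ consisting of a path $sv_1\ldots v_ks'$ with $k\in\{1,2\}$, and one pendant vertex $p_i$ attached to each $v_i$, where all $v_i$ and $p_i$ lie in $C$. The set of these $v_i$ and $p_i$ is the {\em body} of the link. Let $\Gamma$ be the graph on $S$ in which two vertices are adjacent if there is a link between them.

The random deletion in the next proof is of the kind used by K\"uhn and Osthus \cite{KO} to find induced subdivisions.

\begin{lemma}\label{lem-link}
$\chi(\Gamma)\le 16\ell D+1$.
\end{lemma}
\pf Otherwise, $\Gamma$ has a subgraph $\Gamma_0$ with $|E(\Gamma_0)|>8\ell D|V(\Gamma_0)|$. For each edge $f$ of $\Gamma_0$, fix a link between its ends. Let $A_f$ be its body, let $v_f$ be its vertex $v_1$, and put
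$$S_f=N_S(B_{G[C]}(v_f,5)).$$
Then $|S_f|\le D$, and $S_f$ contains $N_S(A_f)$, and in particular both ends of $f$.

Form $S'$ by including each vertex of $\Gamma_0$ independently with probability $1/D$. Let $\Gamma'$ be the graph on $S'$ whose edges are those $f\in E(\Gamma_0)$ for which $S_f\cap S'$ consists exactly of the two ends of $f$. Each edge of $\Gamma_0$ belongs to $\Gamma'$ with probability at least $D^{-2}(1-1/D)^D\ge 1/(4D^2)$. So $|E(\Gamma')|-2\ell|S'|$ has positive expectation, and we fix an outcome in which it is positive. For every $f\in E(\Gamma')$,
\begin{equation}\label{eq-ends}
\mbox{the only vertices of $S'$ with a neighbor in $A_f$ are the ends of $f$.}
\end{equation}
Moreover, for distinct $f,f'\in E(\Gamma')$,
\begin{equation}\label{eq-anti}
\mbox{$A_f$ and $A_{f'}$ are disjoint, and no edge of $G$ joins them.}
\end{equation}
Indeed, in a link every vertex of the body is within distance $2$ of both $v_1$ and $v_k$, by paths inside the body. If (\ref{eq-anti}) fails, then each end of $f'$ has a neighbor within distance $2+1+2$ of $v_f$ in $G[C]$. Both ends of $f'$ then lie in $S_f\cap S'$, which forces $f'=f$.

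Since $|E(\Gamma')|>2\ell|S'|$, some subgraph $\Gamma''$ of $\Gamma'$ has minimum degree at least $2\ell+1$. Among the cycles of $\Gamma''$ of length at least $\ell$, take a shortest one, $H=s_1\ldots s_ns_1$. Each $s_i$ has a neighbor $s'_i$ in $\Gamma''$ outside $H$. This follows from the degree bound if $n\le 2\ell$. If $n>2\ell$, it holds because a chord of $H$ would give a shorter cycle of length at least $\ell$.

Replace each edge of $H$ by its link. For each $i$, add the neighbor of $s_i$ in the body of the link for $s_is'_i$. The $2n$ edges of $\Gamma'$ used here are distinct, and no $s'_i$ lies on $H$. By (\ref{eq-ends}), (\ref{eq-anti}) and the stability of $S$, the resulting vertices induce a $t$-sun with $t\ge 2n\ge\ell$, a contradiction. \qed

\medskip

Partition $S$ into at most $16\ell D+1$ stable sets of $\Gamma$. Let $S_0$ be one of them, and let $C_0$ be the set of vertices of $C$ with a neighbor in $S_0$. There is no link between two vertices of $S_0$.

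Order $S_0$ linearly, and for $v\in C_0$ let $\phi(v)$ be the first neighbor of $v$ in $S_0$. Each set $\phi^{-1}(s)$ lies in $N(s)$, and so is $\tau$-colorable. Hence $C_0$ can be partitioned into at most $\tau$ sets, on each of which $\phi$ is a proper coloring. Let $U$ be one of these sets. Let $U_1$ consist of the vertices of $U$ with exactly one neighbor in $S_0$, and let $U_2=U\setminus U_1$. Let $q$ be given by Theorem~\ref{thm-rainbow} for $\kappa$ and paths on four vertices.

\begin{claim}\label{clm-U}
$\chi(U_1)\le q$ and $\chi(U_2)\le\tau$.
\end{claim}
\pf If $\chi(U_1)>q$, then $G[U_1]$ has an induced path $p_1v_1v_2p_2$ on which $\phi$ takes four distinct values. Each of its vertices has only one neighbor in $S_0$. So the path $\phi(v_1)v_1v_2\phi(v_2)$, with $p_1$ and $p_2$, is a link between two vertices of $S_0$, a contradiction.

Suppose that $U_2$ contains a clique $Q$ of size $\kappa$. Choose $v\in Q$ with $s=\phi(v)$ earliest, and let $s'\ne s$ be another neighbor of $v$ in $S_0$. For each $p\in Q\setminus\{v\}$, $\phi(p)$ comes later than $s$, and so $p\not\sim s$. The path $svs'$ with the vertex $p$ is not a link, and hence $p\sim s'$. Now $Q\cup\{s'\}$ is a clique of size $\kappa+1$, a contradiction. So $G[U_2]\in\F_{\ell,\kappa-1}$, and $\chi(U_2)\le\tau$. \qed

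\medskip

Every vertex of $C$ lies in $C_0$ for some choice of $S_0$. Therefore $\chi(C)\le(16\ell D+1)\tau(q+\tau)$, which proves Theorem~\ref{thm-local}. \qed

\section{Remarks}

Theorem~\ref{main} extends Theorem~\ref{thm-HS} from the $4$-sunspot to the $4$-sun, and from triangle-free graphs to every clique number. The constants it produces are very large, however, and we do not recover a bound like $47$.

Hajebi \cite{H} proved that if $G$ induces no bull and all its triangle-free induced subgraphs are $k$-colorable, then $\chi(G)\le\omega(G)^{4\log_2k+13}$. Combining this with Theorem~\ref{main} for triangle-free graphs, as was done with Theorem~\ref{thm-HS} in \cite{HS}, we see that the graphs in $\F_\ell$ inducing no bull satisfy $\chi\le\omega^{k'}$ for some $k'=k'(\ell)$. We do not know whether all of $\F_\ell$ satisfies a polynomial bound.

Finally, one may ask for a sun analogue of the theorem on long odd holes \cite{CSSS}. Lemmas~\ref{lem-sparse} and \ref{lem-link} rely on large average degree, which cannot force odd cycles, so our proof does not apply to it.

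\begin{problem}
Let $\ell\ge 5$. Is the family of graphs which induce no $4$-sun, and no $t$-sun with $t$ odd and $t\ge\ell$, $\chi$-bounded?
\end{problem}

\end{document}
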